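# A short proof of competitive exclusion in branching river networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Chen proved a competitive exclusion theorem for two species that diffuse and drift in a Y-shaped network of patches. We give a short, self-contained proof based on one induction from the headwaters to the outlet. The proof works on every finite rooted tree. A variant of the induction shows that the faster diffuser wins when the drift rates are equal, which Yan and Chen left open.

## 1. The model and the results

Let $T$ be a finite tree with at least two vertices and with root $o$, the downstream end. Write $y\to x$, and call $y$ a *child* of $x$, if $x$ is the neighbour of $y$ on the path to $o$. Products and inequalities of vectors in $\mathbb R^T$ are taken componentwise. A vector is *positive* if all its entries are positive.

Fix $r,d_1,q_1,d_2,q_2>0$. Species $i$ moves upstream along each edge at rate $d_i$ and downstream at rate $d_i+q_i$. For densities $u,v\in\mathbb R^T$, the net downstream fluxes are
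$$
F_y=(d_1+q_1)u_y-d_1u_x,\qquad G_y=(d_2+q_2)v_y-d_2v_x\qquad(y\to x),
$$
and we set $F_o=G_o=0$. Define matrices $L_1,L_2$ by
$$
(L_1u)_x=\sum_{y\to x}F_y-F_x,\qquad (L_2v)_x=\sum_{y\to x}G_y-G_x .
$$
They are irreducible and have nonnegative off-diagonal entries. The model is
$$
u'=L_1u+u(r-u-v),\qquad v'=L_2v+v(r-u-v). \tag{1}
$$
The Y-shaped model of Yan and Chen [1] is the case where $T$ is a path starting at $o$ with two further paths attached at its other end.

Each species alone has a unique positive equilibrium, denoted by $\tilde u$ and $\tilde v$ respectively (see Section 3). We say that **$v$ wins** if $(0,\tilde v)$ is locally asymptotically stable and attracts every solution with $u(0),v(0)\ge0$ and $v(0)\neq0$.

**Theorem 1.** *On every such tree, $v$ wins if*
$$
d_2\le d_1,\qquad \frac{q_2}{d_2}\le\frac{q_1}{d_1},\qquad (d_2,q_2)\ne(d_1,q_1). \tag{S}
$$

Condition (S) is the condition $(d_2,q_2)\in\mathcal S_1$ of [1]. Exchanging the species shows that $u$ wins when the two weak inequalities are reversed, which is the condition $(d_2,q_2)\in\mathcal S_2$. So Theorem 1 contains the whole of the main theorem of [1] (Theorem 4.6 in the arXiv version).

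Sections 2 and 3 prove Theorem 1. Section 4, which that proof does not need, adds the following.

**Theorem 2.** *On every such tree, $v$ wins if $d_2>d_1$ and $q_2\le q_1$.*

### Previous results

For an unbranched river, Chen, Liu and Wu [2] proved that $v$ wins whenever $q_2\le q_1$, $q_2/d_2\le q_1/d_1$ and $(d_2,q_2)\ne(d_1,q_1)$. Branched networks with three patches were studied in [3, 4].

Yan and Chen [1] proved Theorem 1 for Y-shaped trees of any size, and theirs is the only earlier proof I know. They exclude positive equilibria by a case analysis of the sign patterns of the fluxes on the three river segments. That analysis rests on five lemmas, including a weighted summation identity, and on the theorem of [2]. Four further lemmas, including an eigenvalue derivative formula, give the stability of the semi-trivial equilibria.

Yan and Chen state as open whether the faster diffuser wins on a Y-shaped tree when $q_1=q_2$. This is a case of a conjecture of Jiang, Lam and Lou [3].

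### What is new

The new ingredient is a weight $R_x$ for which the inequality $F_x\le R_xG_x$ propagates downstream. The inequality is linear in the fluxes, so junctions need no separate treatment. One proposition then excludes positive equilibria and determines the stability of both semi-trivial equilibria. No result of [1] or [2] is used.

Together, Theorems 1 and 2 extend the above range of [2] from paths to all rooted trees. In particular they answer the open question in [1]. They do not address the conjecture of [3] for other networks or for rates that vary from edge to edge.

The use of fluxes as variables follows Zhou [5] and [1, 2]. The comparison argument in Section 3 is standard [6, 7], and is written out for completeness.

## 2. The key proposition

Fix $a,b\ge0$ with $a+b>0$, and put $h(\xi,\eta)=r-a\xi-b\eta$.

**Proposition 3.** *Assume (S). There are no positive vectors $u,v$ such that*
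$$
L_1u+mu\ \ge\ 0\ \ge\ L_2v+mv,\qquad\text{where } m_x=h(u_x,v_x). \tag{2}
$$

Put $e_i=d_i+q_i$, $\alpha=d_1/e_1$ and $\beta=d_2/e_2$. Condition (S) gives
$$
0<\alpha\le\beta<1,\qquad e_2<e_1 .
$$
For $\xi,\eta>0$, let $n(\xi,\eta)$ be the least integer $n\ge0$ with $h(\alpha^n\xi,\beta^n\eta)>0$, and define
$$
R(\xi,\eta)=\Big(\frac\alpha\beta\Big)^{n(\xi,\eta)}\,\frac\xi\eta .
$$
Across an edge with zero fluxes, a step upstream multiplies the two densities by $\alpha$ and $\beta$. Thus $R$ is the ratio of the densities after just enough such steps to make the growth rate positive.

**Lemma 4.** *Let $\xi,\eta,\xi',\eta'>0$.*

* **(a)** *$R(\xi,\eta)\le\xi/\eta$, with equality if $h(\xi,\eta)>0$.*
* **(b)** *$R(\alpha\xi,\beta\eta)\le R(\xi,\eta)$, with equality if $h(\xi,\eta)\le0$.*
* **(c)** *If $0<e_1(\xi-\xi')\le R(\xi,\eta)\,e_2(\eta-\eta')$, then $R(\xi',\eta')>R(\xi,\eta)$.*

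*Proof.* (a) This follows from $\alpha\le\beta$ and the definition of $n$.

(b) If $h(\xi,\eta)\le0$, passing to $(\alpha\xi,\beta\eta)$ lowers $n$ by one and leaves $R$ unchanged. Otherwise $n=0$ at both points, and $R$ is multiplied by $\alpha/\beta\le1$.

(c) By (a) and $e_2<e_1$, the hypothesis gives $0<1-\xi'/\xi<1-\eta'/\eta$. Hence $\xi'/\eta'>\xi/\eta$. Also $\xi'<\xi$ and $\eta'<\eta$, so $n(\xi',\eta')\le n(\xi,\eta)$. The claim follows since $\alpha\le\beta$. ∎

*Proof of Proposition 3.* Suppose that (2) holds, that is,
$$
F_x\le m_xu_x+\sum_{y\to x}F_y,\qquad G_x\ge m_xv_x+\sum_{y\to x}G_y . \tag{3}
$$
Put $R_x=R(u_x,v_x)>0$. Lemma 4(a) gives $m_x(R_xv_x-u_x)\ge0$, so
$$
R_xG_x-F_x\ \ge\ m_x(R_xv_x-u_x)+\sum_{y\to x}(R_xG_y-F_y)\ \ge\ \sum_{y\to x}(R_xG_y-F_y). \tag{4}
$$
We show by induction from the leaves that every vertex $x$ satisfies
$$
F_x\le R_xG_x,\qquad\text{and}\qquad G_x>0\ \text{ if }\ m_x>0. \tag{H}
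$$
Assume (H) at all children of $x$. In Steps 1 and 2, $y$ is any such child.

**Step 1. If $G_y\le0$, then $m_x<0$.**

By (H) at $y$, we have $F_y\le0$ and $m_y\le0$. Since $F_y,G_y\le0$, we have $u_y<u_x$ and $v_y<v_x$. Hence $m_x<m_y\le0$.

**Step 2. Either $F_y<R_xG_y$, or $F_y=G_y=0$.**

Suppose the first alternative fails, so that
$$
R_xG_y\le F_y\le R_yG_y. \tag{5}
$$
Note that $F_y=e_1(u_y-\alpha u_x)$ and $G_y=e_2(v_y-\beta v_x)$. Put $\hat R=R(\alpha u_x,\beta v_x)$. By Lemma 4(b), $\hat R\le R_x$.

* If $G_y>0$, then $0<F_y\le R_yG_y$. Lemma 4(c), from $(u_y,v_y)$ to $(\alpha u_x,\beta v_x)$, gives $R_y<\hat R\le R_x$. This contradicts (5).
* If $G_y<0$, then $\hat R=R_x$ by Step 1 and Lemma 4(b), so $0<-F_y\le\hat R\,(-G_y)$. Lemma 4(c), from $(\alpha u_x,\beta v_x)$ to $(u_y,v_y)$, gives $R_y>R_x$. This also contradicts (5).

So $G_y=0$, and then $F_y=0$ by (5).

**Step 3. (H) holds at $x$.**

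Step 2 and (4) give $F_x\le R_xG_x$. If $m_x>0$, then every child has $G_y>0$ by Step 1, so $G_x>0$ by (3). This includes the case of a leaf, where the sums are empty. The induction is complete.

**Step 4. The root.**

Since $F_o=G_o=0$, inequality (4) and Step 2 force $F_y=G_y=0$ for every child $y$ of $o$. The root has a child, so Step 1 gives $m_o<0$. But the first inequality in (3) now reads $0\le m_ou_o$, a contradiction. ∎

## 3. Proof of Theorem 1

We use two textbook facts; see [6, Chapters 3 and 4].

* **Perron–Frobenius.** An irreducible matrix with nonnegative off-diagonal entries has a real *principal* eigenvalue with positive left and right eigenvectors. All other eigenvalues have smaller real part.
* **Kamke's comparison principle.** On $u,v\ge0$, system (1) is cooperative in the variables $(u,-v)$. Hence its flow preserves the order given by $u\le\bar u$, $v\ge\bar v$. If $u'(0)\le0\le v'(0)$, then $u$ is nonincreasing and $v$ is nondecreasing for all $t\ge0$, and likewise with the signs reversed. A bounded monotone solution converges to an equilibrium.

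Nonnegative data give nonnegative solutions. By irreducibility, a species with nonzero initial data is positive for all $t>0$.

**One species.** Consider $w'=L_1w+w(r-w)$. The vector $\phi_x=\alpha^{\operatorname{dist}(x,o)}$ has zero fluxes, so $L_1\phi=0$. The solution starting at $c\phi$ is therefore nondecreasing for small $c>0$ and nonincreasing for large $c$. These solutions are ordered, so they converge to positive equilibria.

There is only one positive equilibrium. Indeed, if $w,\bar w$ are positive equilibria and $c=\max_x w_x/\bar w_x>1$, then at a vertex $x$ attaining the maximum,
$$
0\le \big(L_1(c\bar w-w)\big)_x=w_x(\bar w_x-w_x)<0,
$$
which is impossible.

By comparison, the positive equilibrium $\tilde u$ attracts every nonzero nonnegative solution. The same holds for $\tilde v$. Comparing (1) with the one-species equations shows that its nonnegative solutions are global and bounded, with
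$$
\limsup_{t\to\infty}u(t)\le\tilde u,\qquad\limsup_{t\to\infty}v(t)\le\tilde v. \tag{6}
$$

**Three consequences of Proposition 3.**

1. System (1) has no positive equilibrium, since one would satisfy (2) with $(a,b)=(1,1)$.
2. The principal eigenvalue $\lambda$ of $L_2+\operatorname{diag}(r-\tilde u)$ is positive. Indeed, let $\psi$ be its positive eigenvector. If $\lambda\le0$, then $(\tilde u,\psi)$ satisfies (2) with $(a,b)=(1,0)$.
3. The principal eigenvalue $\mu$ of $L_1+\operatorname{diag}(r-\tilde v)$ is negative. Indeed, let $\chi$ be its positive eigenvector. If $\mu\ge0$, then $(\chi,\tilde v)$ satisfies (2) with $(a,b)=(0,1)$.

**Local stability.** The Jacobian of (1) at $(0,\tilde v)$ is block triangular, with diagonal blocks $L_1+\operatorname{diag}(r-\tilde v)$ and $L_2+\operatorname{diag}(r-2\tilde v)$. The first has principal eigenvalue $\mu<0$. The second maps $\tilde v$ to $-\tilde v^2$, so pairing with its positive left eigenvector shows that its principal eigenvalue is also negative. Hence $(0,\tilde v)$ is locally asymptotically stable.

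**Global attraction.** Let $(u,v)$ be a nonnegative solution with $v(0)\ne0$. Choose $\delta>0$ with $\delta(\tilde u_x+\psi_x)\le\lambda$ for all $x$. By (6) and positivity, there are $t_0>0$ and $\varepsilon\in(0,\delta]$ such that
$$
u(t_0)\le(1+\delta)\tilde u,\qquad v(t_0)\ge\varepsilon\psi .
$$
Let $(U,V)$ be the solution of (1) starting at $((1+\delta)\tilde u,\varepsilon\psi)$. Then
$$
U'(0)=-(1+\delta)\tilde u\,(\delta\tilde u+\varepsilon\psi)\le0,\qquad V'(0)=\varepsilon\psi\,(\lambda-\delta\tilde u-\varepsilon\psi)\ge0 .
$$
So $(U,V)$ converges monotonically to an equilibrium whose second component is positive. Its first component is zero or positive, hence zero by consequence 1. The limit is therefore $(0,\tilde v)$. By comparison,
$$
u(t_0+t)\le U(t)\to0,\qquad v(t_0+t)\ge V(t)\to\tilde v .
$$
Together with (6), this gives $(u,v)\to(0,\tilde v)$. Theorem 1 is proved. ∎

## 4. A complement: the faster diffuser wins

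Now assume $d_2>d_1$ and $q_2\le q_1$. Section 3 used (S) only through Proposition 3. To prove Theorem 2, it therefore suffices to show again that (2) has no positive solution. We keep $h,\alpha,\beta$ and replace the integer $n$ by a real parameter.

Put $k_i=q_i/d_i$, so that $k_2<k_1$. For integers $n\ge0$ and $0\le\theta\le1$, set
$$
E_i(n+\theta)=(1+k_i)^n(1+\theta k_i).
$$
These functions increase continuously and strictly from $1$ to $\infty$. Moreover:

* $E_1(\tau+1)=E_1(\tau)/\alpha$ and $E_2(\tau+1)=E_2(\tau)/\beta$;
* $E_2/E_1$ is strictly decreasing;
* $d_1E_1-d_2E_2$ is nondecreasing, since its slopes are $q_1(1+k_1)^n-q_2(1+k_2)^n\ge0$.

For $\xi,\eta>0$, let $\tau$ be the least number in $[0,\infty)$ with $h\big(\xi/E_1(\tau),\eta/E_2(\tau)\big)\ge0$. Redefine
$$
R(\xi,\eta)=\frac{\xi/E_1(\tau)}{\eta/E_2(\tau)} .
$$

**Lemma 5.** *Let $\xi,\eta,\xi',\eta'>0$.*

* **(a)** *$R(\xi,\eta)\le\xi/\eta$, with equality if and only if $h(\xi,\eta)\ge0$.*
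* **(b)** *$R(\xi/\alpha,\eta/\beta)\ge R(\xi,\eta)$, with equality if $h(\xi,\eta)\le0$.*
* **(c)** *If $0<d_1(\xi-\xi')\le R(\xi,\eta)\,d_2(\eta-\eta')$ and $h(\xi',\eta')\le0$, then $R(\xi',\eta')\ge R(\xi,\eta)$.*

*Proof.* (a) The ratio $E_2/E_1$ decreases strictly from $1$, and $\tau=0$ exactly when $h(\xi,\eta)\ge0$.

(b) If $h(\xi,\eta)\le0$, passing to $(\xi/\alpha,\eta/\beta)$ raises $\tau$ by exactly one and leaves $R$ unchanged. Otherwise the new point has $\tau\le1$. There $E_2(\tau)/E_1(\tau)\ge\alpha/\beta$, so its value of $R$ is at least $\xi/\eta$.

(c) We have $\xi'<\xi$ and $\eta'<\eta$. So the corresponding parameters satisfy $\tau'\le\tau$, and $h\le0$ at both points. We can therefore write
$$
(\xi,\eta)=(AE_1(\tau),BE_2(\tau)),\qquad(\xi',\eta')=(A'E_1(\tau'),B'E_2(\tau')),
$$
with $aA+bB=aA'+bB'=r$. The two values of $R$ are $A/B$ and $A'/B'$.

Suppose $A'/B'<A/B$. Then $A'\le A$ and $B'\ge B$, with at least one inequality strict. Hence
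$$
d_1(\xi-\xi')\ge Ad_1\big(E_1(\tau)-E_1(\tau')\big)\ge Ad_2\big(E_2(\tau)-E_2(\tau')\big)\ge\frac AB\,d_2(\eta-\eta'),
$$
and the first or the last inequality is strict. This contradicts the hypothesis. ∎

*Proof of Theorem 2.* Suppose that positive $u,v$ satisfy (2), and put $R_x=R(u_x,v_x)$. Then (3) and (4) hold as before. Call $x$ *fast* if $m_x>0$ and $G_x>q_1v_x$. We show by induction from the leaves that
$$
F_x\le R_xG_x\ \text{ unless $x$ is fast},\qquad\text{and}\qquad G_x>0\ \text{ if }\ m_x>0. \tag{H′}
$$
Assume (H′) at all children of $x$, and let $y$ be one of them.

**Step 1. If $G_y\le0$, then $m_x<0$.**

Here $y$ is not fast, so the argument in Section 2 applies unchanged.

**Step 2. If $F_y>R_xG_y$, then $m_x>0$ and $G_y>q_1v_y>q_1v_x$.**

Put $X=u_x/u_y$ and $Y=v_x/v_y$, so that
$$
F_y/u_y=q_1+d_1(1-X),\qquad G_y/v_y=q_2+d_2(1-Y). \tag{7}
$$

Suppose first that $F_y>R_yG_y$. Then $y$ is fast, so $R_y=u_y/v_y$ and $F_y/u_y>G_y/v_y>q_1\ge q_2$. By (7), $X,Y<1$. Hence $m_x>m_y>0$, and the claim follows.

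Otherwise $R_xG_y<F_y\le R_yG_y$, and in particular $G_y\ne0$. Put $P=(u_y/\alpha,v_y/\beta)$, and note that
$$
F_y=d_1(u_y/\alpha-u_x),\qquad G_y=d_2(v_y/\beta-v_x).
$$

If $G_y<0$, then $R_y<R_x$ and $0<-F_y<R_x(-G_y)$. Also $m_y\le0$ by (H′), so $h(P)\le0$ and $R(P)=R_y$. Lemma 5(c), from $(u_x,v_x)$ to $P$, gives $R_y\ge R_x$, a contradiction.

So $G_y>0$. Then $R_x<R_y\le R(P)$ and $0<F_y\le R(P)G_y$. If $m_x\le0$, Lemma 5(c), from $P$ to $(u_x,v_x)$, would give $R_x\ge R(P)$. Hence $m_x>0$, and
$$
u_x/v_x=R_x<F_y/G_y\le R_y\le u_y/v_y .
$$
Thus $X<Y$ and $F_y/u_y\le G_y/v_y$. By (7) and $q_2\le q_1$,
$$
d_1(1-Y)<d_1(1-X)\le d_2(1-Y).
$$
Since $d_2>d_1$, this forces $X<Y<1$. Therefore $G_y/v_y\ge F_y/u_y>q_1$ and $v_y>v_x$, as claimed.

**Step 3. (H′) holds at $x$.**

If $m_x>0$, then every child has $G_y>0$ by Step 1, and (3) gives $G_x>\sum_{y\to x}G_y\ge0$. If some child has $F_y>R_xG_y$, then this and Step 2 show that $x$ is fast. If no child does, (4) gives $F_x\le R_xG_x$. The induction is complete.

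**Step 4. The root.**

If $m_o\ge0$, then Step 1 and (3) give $G_o>0$, which is false. So $m_o<0$, and by Step 2 every child of $o$ has $F_y\le R_oG_y$. Now (4) and Lemma 5(a) give
$$
0=R_oG_o-F_o\ge m_o(R_ov_o-u_o)>0,
$$
a contradiction. So (2) has no positive solution, and the argument of Section 3 shows that $v$ wins. ∎
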